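\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\eq}{{\rm eq}}
\newcommand{\Dis}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for the three-species memristor model]{A short proof of time-uniform bounds and exponential decay for the three-species memristor model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The two-dimensional drift-diffusion system for electrons, holes, and oxygen vacancies is considered with recombination and mixed time-dependent boundary conditions. J\"ungel and Nguyen recently proved its global well-posedness, time-uniform upper and lower bounds, and exponential convergence to equilibrium and non-equilibrium steady states. A simpler proof of all these results is given. Local existence and both pointwise bounds are derived from one estimate for the linear heat equation, and the long-time behavior follows from one relative energy identity. No approximation scheme and no Moser--Alikakos iteration are needed, and the recombination coefficient is allowed to vanish.
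\end{abstract}

\maketitle

\section{Introduction}

An oxide memristor is a thin-film device whose resistance depends on the history of the applied voltage. The memory is carried by charged oxygen vacancies, which move through the film but cannot leave it. Continuum models couple the vacancy density to the electron and hole densities and to the electric potential \cite{SBW09}.

For such a model in two space dimensions, J\"ungel and Nguyen \cite{JuNg26} proved four theorems, on global well-posedness, time-uniform bounds, and exponential decay in two regimes. In this paper, we prove the four theorems in their full generality by a shorter route.

\subsection{Model equations}

The unknowns are the densities $n$, $p$, $D$ of electrons, holes, and vacancies and the potential $V$. In a bounded domain $\Omega\subset\R^2$, they solve
\begin{align}
  \pa_t n &= \diver(\na n-n\na V) - R(n,p), \label{1.n} \\
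  \pa_t p &= \diver(\na p+p\na V) - R(n,p), \\
  \pa_t D &= \diver(\na D+D\na V), \\
  \lambda^2\Delta V &= n-p-D+A(x), \label{1.V}
\end{align}
where $R(n,p)=R_0(n,p)(np-1)$ is the recombination rate, $\lambda$ the Debye length, and $A$ the acceptor density. The boundary is split into the contacts $\Gamma_D$ and the insulating part $\Gamma_N$, and we prescribe
\begin{align}
  (n,p,D)(0) = (n_I,p_I,D_I) &\quad\mbox{in }\Omega, \\
  (n,p,V)=(\bar n,\bar p,\bar V) &\quad\mbox{on }\Gamma_D, \label{1.Dir} \\
  \na n\cdot\nu = \na p\cdot\nu = \na V\cdot\nu = 0 &\quad\mbox{on }\Gamma_N, \\
  (\na D+D\na V)\cdot\nu = 0 &\quad\mbox{on }\pa\Omega. \label{1.bc}
\end{align}

\subsection{State of the art}

The free energy approach to the two-species system goes back to Gajewski and Gr\"oger \cite{GaGr86,GaGr89}. For more species in two dimensions, pointwise bounds have been obtained by combining the elliptic regularity of \cite{Gro89}, the logarithmic Gagliardo--Nirenberg inequality of \cite{BHN94}, and an iteration over $L^q$ norms. This is done in \cite{GlHu97} and, for memristors, in \cite{JJZ23}; see the review \cite{Jue26}. Local well-posedness of the two-species system on nonsmooth domains was proved by abstract parabolic theory in \cite{KNR09}. For multi-species systems on smooth domains with equilibrium boundary data, exponential decay of global classical solutions is derived from logarithmic Sobolev inequalities in \cite{Abd26}.

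The only earlier proof of the theorems below that we know is that of \cite{JuNg26}. There, solutions are constructed from a truncated system, using a doubly regularized free energy and a compactness argument. The upper bounds pass from $L\log L$ to $L^2$ and then, by an Alikakos iteration, to $L^\infty$. The lower bounds need a truncation argument for $n$ and $p$, and a Burg entropy estimate with a second iteration for $D$. These steps are then modified to make them uniform in time. The decay results use, in addition, a variational construction of the equilibrium, harmonic extensions, and $W^{1,r}$ regularity of the stationary densities.

\subsection{Key ideas}

Let $S(t)$ be the heat semigroup, $r>2$, and $\alpha=1/2-1/r$. Our tool is the following elementary estimate (Lemma \ref{lem.duh}): If $\pa_tw-\Delta w\le\diver F+g$, then
\begin{align}\label{1.key}
  w(s+\tau)\le S(\tau)w(s)+C\tau^\alpha\big(\|F\|_{L^\infty(L^r)}+\|g\|_{L^\infty(L^{r/2})}\big).
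\end{align}
It yields a local bounded solution by Banach's fixed-point theorem. Thus all a priori estimates can be carried out on a true solution that is already known to be bounded. We use three further observations.

First, an $L\log L$ bound gives an $L^\infty$ bound in a single step. Let $M$ be the supremum of the densities. The drift flux is $O(M^{1+\alpha})$ in $L^r$, so for $\tau=\eps/M$ it contributes $C\eps^\alpha M$ to \eqref{1.key}. The $L\log L$ bound shows that the heat term is at most $\sqrt M+CM/(\eps\log M)$. For $\eps=(\log M)^{-1/2}$, both terms are $o(M)$, and hence $M$ is bounded.

Second, the negative logarithm of each density is a subsolution in the sense of \eqref{1.key}. Over a fixed long time, the heat semigroup reduces its supremum by a fixed factor, up to an additive constant. This is due to the contacts for $n$ and $p$, and to mass conservation for $D$. One argument therefore gives the lower bounds for all three species. Neither the upper nor the lower bound involves the length of the time interval.

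Third, we compute the free energy relative to a general reference state, only once. Three choices of this state give the $L\log L$ bound and the two decay theorems. The thermal equilibrium is obtained as a limit point of the solution.

The ingredients have predecessors. Absorbing a supremum in Duhamel's formula is common in chemotaxis, for smooth domains and subcritical bounds \cite[Lemma 3.2]{BBTW15}. A small factor in a critical smoothing estimate is gained from compactness of the data in \cite{BrCa96}. The gradient bound behind \eqref{1.key} adapts an argument of Stein \cite{Ste70}. Passing to the logarithm is a device of Nash and Moser \cite{Mos64,Nas58}, used for drift-diffusion in \cite{GaGr89}, and our contraction of the supremum is in the spirit of Doeblin's argument for Markov chains. From \cite{JuNg26} we take the $L^2$ method for uniqueness, the use of a level set of $D$ of large measure, the estimates of the recombination term, the pairing that bounds the energy by its dissipation, and the final continuity argument. All of these are proved below. The main simplification lies in Lemmas \ref{lem.up} and \ref{lem.low} and in the order of proof that they permit.

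\subsection{Main results}

We write $\Omega_T=\Omega\times(0,T)$ and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and we denote by $H^1_D(\Omega)$ the $H^1(\Omega)$ functions that vanish on $\Gamma_D$. Our assumptions are the following.

\begin{itemize}
\item[(A1)] Domain: $\Omega\subset\R^2$ is a bounded Lipschitz domain, $\pa\Omega$ is the disjoint union of $\Gamma_D$, which has positive measure, and a relatively open set $\Gamma_N$, and $\Omega\cup\Gamma_N$ is regular in the sense of \cite{Gro89}.
\item[(A2)] Data: $\lambda>0$ and $A\in L^\infty(\Omega)$.
\item[(A3)] Recombination: $R_0:[0,\infty)^2\to[0,\infty)$ is bounded and locally Lipschitz.
\item[(A4)] Initial data: $n_I,p_I,D_I\in L^\infty(\Omega)$ are bounded below by $m_I>0$.
\item[(A5)] Boundary data: $\bar n=e^{\bar\mu_n+\bar V}$ and $\bar p=e^{\bar\mu_p-\bar V}$, where $\bar\mu_n,\bar\mu_p\in W^{1,\infty}(\Omega\times(0,\infty))$, $\bar V,\pa_t\bar V\in L^\infty(0,\infty;W^{1,r}(\Omega))$, and $\int_\Omega\na\bar V\cdot\na\zeta dx=0$ for all $\zeta\in H^1_D(\Omega)$.
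\end{itemize}

Here $r$ is any exponent provided by Gr\"oger's theorem \cite{Gro89}: Under (A1), there are $r\in(2,\infty)$ and $C>0$ such that, for $f\in L^2(\Omega)$, the weak solution $\psi\in H^1_D(\Omega)$ of $-\Delta\psi=f$ in $\Omega$, $\na\psi\cdot\nu=0$ on $\Gamma_N$ satisfies
\begin{align}\label{1.groger}
  \|\psi\|_{W^{1,r}(\Omega)}\le C\|f\|_{2r/(r+2)}.
\end{align}
These are the assumptions of \cite{JuNg26}, except that we do not require $R_0$ to be positive. As in that paper, we set $B(b)=(b-1)\log b$ for $b>1$, $B(b)=|\log b|$ for $0<b\le1$, and
\begin{align*}
  \Lambda(t)=\|(\na\bar\mu_n,\na\bar\mu_p)\|_\infty+\|(\pa_t\bar\mu_n,\pa_t\bar\mu_p)\|_\infty
  +\|\pa_t\bar V\|_\infty+\|B(\bar n\bar p)\|_1.
\end{align*}
By (A5), $\Lambda$ is bounded. A \emph{weak solution} on $(0,T)$ has nonnegative densities, satisfies \eqref{1.n}--\eqref{1.bc} weakly, and has the regularity
\begin{align*}
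  &n-\bar n,\ p-\bar p\in L^2(0,T;H^1_D(\Omega)),\quad \pa_tn,\ \pa_tp\in L^2(0,T;H^1_D(\Omega)'),\\
  &D\in L^2(0,T;H^1(\Omega)),\quad \pa_tD\in L^2(0,T;H^1(\Omega)'),\quad V-\bar V\in L^\infty(0,T;H^1_D(\Omega)).
\end{align*}

\begin{theorem}[Global existence]\label{thm.ex}
Assume (A1)--(A5). For every $T>0$, problem \eqref{1.n}--\eqref{1.bc} has exactly one weak solution on $(0,T)$. It satisfies $m_T\le n,p,D\le M_T$ in $\Omega_T$ for some $m_T,M_T>0$.
\end{theorem}

\begin{theorem}[Time-uniform bounds]\label{thm.bd}
Assume (A1)--(A5) and $\Lambda\in L^1(0,\infty)$. Then $m\le n,p,D\le M$ in $\Omega\times(0,\infty)$ for some $m,M>0$, and $\sup_{t>0}\|V(t)\|_{W^{1,r}(\Omega)}<\infty$.
\end{theorem}

Given constants $c_n,c_p>0$ with $c_nc_p=1$ and a boundary potential $\bar V_\eq$, a \emph{thermal equilibrium} is a weak solution $V_\eq\in\bar V_\eq+H^1_D(\Omega)$ of
\begin{equation}\label{1.eq}
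\begin{aligned}
  &\lambda^2\Delta V_\eq=n_\eq-p_\eq-D_\eq+A\ \mbox{ in }\Omega,\quad \na V_\eq\cdot\nu=0\ \mbox{ on }\Gamma_N,\\
  &n_\eq=c_ne^{V_\eq},\quad p_\eq=c_pe^{-V_\eq},\quad D_\eq=c_De^{-V_\eq},
\end{aligned}
\end{equation}
where the constant $c_D>0$ is fixed by $\int_\Omega D_\eq dx=\int_\Omega D_Idx$.

\begin{theorem}[Convergence to thermal equilibrium]\label{thm.exp1}
Assume (A1)--(A5) and, for some $C,\kappa_0>0$,
\begin{align}\label{1.decay}
  \Lambda(t)+\|\pa_t\bar V(t)\|_{H^1(\Omega)}\le Ce^{-\kappa_0t},\quad t>0.
\end{align}
Then $\bar\mu_n$, $\bar\mu_p$, $\bar V$ converge as $t\to\infty$ to limits $\log c_n$, $\log c_p$, $\bar V_\eq$, where $c_n,c_p$ are constants with $c_nc_p=1$. Problem \eqref{1.eq} has a unique solution, which is bounded, and there are $C>0$ and $\kappa_1\in(0,\kappa_0)$ such that
\begin{align*}
  \|(n-n_\eq,p-p_\eq,D-D_\eq)(t)\|_2+\|V(t)-V_\eq\|_{H^1(\Omega)}\le Ce^{-\kappa_1t},\quad t>0.
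\end{align*}
\end{theorem}

For time-independent boundary data, a \emph{steady state} is a stationary weak solution $(n^*,p^*,D^*,V^*)\in H^1(\Omega)^4$ of \eqref{1.n}--\eqref{1.V}, \eqref{1.Dir}--\eqref{1.bc} such that $0<m^*\le n^*,p^*,D^*\le M^*$ and $\int_\Omega D^*dx=\int_\Omega D_Idx$. The mass condition, also imposed in \cite[Sec.~7]{JuNg26}, is necessary for convergence. The free energy $H^*$ relative to the steady state is defined by \eqref{5.H} below.

\begin{theorem}[Convergence to a non-equilibrium steady state]\label{thm.exp2}
Assume (A1)--(A5) with time-independent boundary data, and let $(n^*,p^*,D^*,V^*)$ be a steady state. There are $\eta_0\in(0,1]$ and $C,\kappa_1>0$, depending only on $H^*(0)$, $m^*$, $M^*$, and the data, such that
\begin{align*}
  \eta:=\|\na(\log n^*-V^*)\|_r+\|\na(\log p^*+V^*)\|_r+\|n^*p^*-1\|_\infty\le\eta_0
\end{align*}
implies that
\begin{align*}
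  \|(n-n^*,p-p^*,D-D^*)(t)\|_2+\|V(t)-V^*\|_{H^1(\Omega)}\le Ce^{-\kappa_1t},\quad t>0.
\end{align*}
\end{theorem}

Section \ref{sec.aux} contains the heat estimate, Section \ref{sec.loc} the local theory, and Section \ref{sec.bd} the pointwise bounds. Theorems \ref{thm.ex} and \ref{thm.bd} are proved in Section \ref{sec.glob}, Theorem \ref{thm.exp1} in Section \ref{sec.exp1}, and Theorem \ref{thm.exp2} in Section \ref{sec.exp2}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Auxiliary results}\label{sec.aux}

Assumptions (A1)--(A5) are in force from now on. Unless stated otherwise, constants depend only on the data, that is, on the quantities in (A1)--(A5), and never on $T$. We set $\alpha=1/2-1/r$, $y_+=\max\{y,0\}$, and $y_-=\min\{y,0\}$.

\subsection{Notation}

To treat the species together, let
\begin{align*}
  &u=(n,p,D),\quad z=(-1,1,1),\quad \bar\mu=(\bar\mu_n,\bar\mu_p,0),\quad \bar u_i=e^{\bar\mu_i-z_i\bar V},\\
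  &R_1(u)=R_2(u)=R(n,p),\quad R_3(u)=0,\quad X_1=X_2=H^1_D(\Omega),\quad X_3=H^1(\Omega).
\end{align*}
By (A5) and $W^{1,r}(\Omega)\hookrightarrow L^\infty(\Omega)$, the functions $\log\bar u_i$ and $\pa_t\log\bar u_i$ are bounded, and $\na\log\bar u_i$ is bounded in $L^r(\Omega)$, uniformly in time. A weak solution satisfies $u_i-\bar u_i\in L^2(0,T;X_i)$, $u_i\in C^0([0,T];L^2(\Omega))$, and
\begin{align}\label{2.weak}
  \langle\pa_tu_i,\zeta\rangle+\int_\Omega(\na u_i+z_iu_i\na V)\cdot\na\zeta dx=-\int_\Omega R_i(u)\zeta dx
  \quad\mbox{for }\zeta\in X_i.
\end{align}
The choice $i=3$, $\zeta=1$ shows that $\int_\Omega Ddx$ is conserved. The potential is $V=\bar V+\Psi[u]$, where $\Psi[u]\in H^1_D(\Omega)$ solves
\begin{align}\label{2.psi}
  \lambda^2\int_\Omega\na\Psi[u]\cdot\na\zeta dx=\int_\Omega\Big(\sum_iz_iu_i-A\Big)\zeta dx\quad\mbox{for }\zeta\in H^1_D(\Omega).
\end{align}
Since $(r+2)/(2r)=1-\alpha$, estimate \eqref{1.groger} and H\"older's inequality give
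\begin{align}\label{2.V}
  \|V\|_{W^{1,r}(\Omega)}\le C+C\|u\|_1^{1-\alpha}\|u\|_\infty^\alpha,\quad
  \|\Psi[u]-\Psi[v]\|_{W^{1,r}(\Omega)}\le C\|u-v\|_2.
\end{align}
We apply the chain rule in time only to $y^2$, $y_-^2$, and functions that are smooth on a compact interval containing the values of the density. In these cases it is standard and follows by mollification in time.

\subsection{The heat equation}

Let $X$ be $H^1_D(\Omega)$ or $H^1(\Omega)$, and let $S(t)$ be the semigroup on $L^2(\Omega)$ associated with the form $\int_\Omega\na v\cdot\na\zeta dx$ on $X$. It is self-adjoint, preserves positivity, and is a contraction in every $L^q(\Omega)$, $1\le q\le\infty$ \cite[Chap.~4]{Ouh05}. Set $Pf=0$ if $X=H^1_D(\Omega)$ and $Pf=|\Omega|^{-1}\int_\Omega fdx$ if $X=H^1(\Omega)$. In the second case, $S(t)1=1$. The next lemma is classical \cite{Nas58}.

\begin{lemma}[Smoothing and mixing]\label{lem.heat}
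There are $C>0$ and $\tau_0\ge2$ such that, for both choices of $X$ and all $f\in L^2(\Omega)$,
\begin{align}
  \|S(t)f\|_\infty&\le Ct^{-1}\|f\|_1\quad\mbox{for }0<t\le\tau_0,\label{2.smooth}\\
  \|S(\tau_0)f-Pf\|_\infty&\le(2|\Omega|)^{-1}\|f\|_1.\label{2.mix}
\end{align}
\end{lemma}

\begin{proof}
Let $\|f\|_1=1$ and $y(t)=\|S(t)f\|_2^2$. Nash's inequality $\|v\|_2^2\le C\|v\|_{H^1(\Omega)}\|v\|_1$ gives $y'\le-cy^2+2y$, so $y\le C(1+1/t)$. By duality, $\|S(t)\|_{L^1\to L^\infty}\le\|S(t/2)\|_{L^1\to L^2}^2\le C(1+1/t)$. By the Poincar\'e inequalities, $\|S(t)-P\|_{L^2\to L^2}\le e^{-ct}$. Hence $S(t+2)-P=S(1)(S(t)-P)S(1)$ tends to zero as an operator from $L^1(\Omega)$ to $L^\infty(\Omega)$.
\end{proof}

Let $F\in L^\infty(0,T;L^r(\Omega))^2$ and $g\in L^\infty(0,T;L^{r/2}(\Omega))$. We call $w\in C^0([0,T];L^2(\Omega))\cap L^2(0,T;X)$ a \emph{subsolution with data $(F,g)$} if
\begin{align}\label{2.sub}
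  \bigg[\int_\Omega w\zeta dx\bigg]_s^t+\int_s^t\int_\Omega\big(-w\pa_t\zeta+(\na w+F)\cdot\na\zeta\big)dxdt'
  \le\int_s^t\int_\Omega g\zeta dxdt'
\end{align}
for all $0\le s<t\le T$ and all bounded nonnegative $\zeta\in C^1([s,t];X)$. This is the weak form of $\pa_tw-\Delta w\le\diver F+g$.

\begin{lemma}[Duhamel estimate]\label{lem.duh}
Every subsolution satisfies, for $0\le t-s\le\tau_0$,
\begin{align*}
  w(t)\le S(t-s)w(s)+C(t-s)^\alpha\big(\|F\|_{L^\infty(0,T;L^r(\Omega))}+\|g\|_{L^\infty(0,T;L^{r/2}(\Omega))}\big)
  \quad\mbox{a.e. in }\Omega.
\end{align*}
\end{lemma}

\begin{proof}
We may assume that $s=0$, and we write $\tau$ for $t$. Let $0\le f\in C_c^\infty(\Omega)$ with $\|f\|_1=1$ and $\varphi(t)=S(t)f$. Then $\varphi$ is bounded and nonnegative and lies in $C^1([0,\infty);X)$. The choice $\zeta(t)=\varphi(\tau-t)$ in \eqref{2.sub} gives
\begin{align}\label{2.dual}
  \int_\Omega\big(w(\tau)-S(\tau)w(0)\big)fdx
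  \le\int_0^\tau\big(\|F(\tau-t)\|_r\|\na\varphi(t)\|_q+\|g(\tau-t)\|_{r/2}\|\varphi(t)\|_{r/(r-2)}\big)dt,
\end{align}
where $q=r/(r-1)\in(1,2)$. Interpolating between $\|\varphi(t)\|_1\le1$ and \eqref{2.smooth}, we find that $\|\varphi(t)\|_q\le Ct^{-1/r}$ and $\|\varphi(t)\|_{r/(r-2)}\le Ct^{-2/r}$. The integral of the latter over $(0,\tau)$ is at most $C\tau^{2\alpha}\le C\tau^\alpha$.

To estimate $\na\varphi$, we test the heat equation with $(\varphi+\eps)^{q-1}-\eps^{q-1}\in X$, where $\eps>0$. The primitive of this function of $\varphi$ lies between $0$ and $\varphi^q/q$, so
\begin{align*}
  q(q-1)\int_t^{2t}\int_\Omega(\varphi+\eps)^{q-2}|\na\varphi|^2dxdt'\le\|\varphi(t)\|_q^q.
\end{align*}
By H\"older's inequality, $\|\na\varphi\|_q^2\le\|\varphi+\eps\|_q^{2-q}\int_\Omega(\varphi+\eps)^{q-2}|\na\varphi|^2dx$. Since $\|\varphi\|_q$ is nonincreasing in time, the limit $\eps\to0$ yields $\int_t^{2t}\|\na\varphi\|_q^2dt'\le C\|\varphi(t)\|_q^2\le Ct^{-2/r}$, and therefore $\int_t^{2t}\|\na\varphi\|_qdt'\le Ct^\alpha$. Summing over $t=2^{-k}\tau$, $k\ge1$, we obtain $\int_0^\tau\|\na\varphi\|_qdt\le C\tau^\alpha$. As $f$ is arbitrary, \eqref{2.dual} proves the lemma.
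\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Local existence and uniqueness}\label{sec.loc}

When dealing with the species $i$, we always take $X=X_i$.

\begin{lemma}[Local existence]\label{lem.loc}
There are $T_*\in(0,\infty]$ and a function $u$ that is a bounded weak solution on $(0,T)$ for every $T<T_*$. If $T_*<\infty$, then $u$ is unbounded in $\Omega\times(0,T_*)$.
\end{lemma}

\begin{proof}
We use the maximum norm on $\R^3$. Let $K\ge\|u(0)\|_\infty+2\sup|\bar u|+1$ and $0<\tau\le1$. For $v$ in the closed ball of radius $K$ in $L^\infty(\Omega_\tau)^3$, define $u$ as the weak solution of the heat equations
\begin{align*}
  \pa_tu_i-\Delta u_i=\diver\big(z_i(v_i)_+\na(\bar V+\Psi[v])\big)-R_i(v_+),\quad u_i-\bar u_i\in L^2(0,\tau;X_i),
\end{align*}
with the given initial data and with test functions in $X_i$ as in \eqref{2.weak}. It exists and is unique by linear $L^2$ theory \cite[Theorem 23.A]{Zei90}. The functions $\pm(u_i-\bar u_i)$ are subsolutions with the data
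\begin{align*}
  F=\pm\big(z_i(v_i)_+\na(\bar V+\Psi[v])+\na\bar u_i\big),\quad g=\mp\big(R_i(v_+)+\pa_t\bar u_i\big).
\end{align*}
By \eqref{2.V} and (A3), these data are bounded and Lipschitz continuous functions of $v$ with values in $L^\infty(0,\tau;L^r(\Omega))$, with constants $C(K)$. Lemma \ref{lem.duh} shows that $|u|\le K-1+C(K)\tau^\alpha$ and, applied to differences, that $v\mapsto u$ has Lipschitz constant $C(K)\tau^\alpha$ in $L^\infty(\Omega_\tau)^3$. For small $\tau=\tau(K)$, Banach's theorem gives a fixed point $u$.

Test its equation with $(u_i)_-$. On $\{u_i<0\}$, the drift term vanishes and $R_i(u_+)\le0$. Hence $\|(u_i)_-\|_2$ is nonincreasing and $u_i\ge0$, so $u$ is a weak solution. The construction needs only nonnegative bounded initial values, and $\tau(K)$ is independent of the initial time. We can thus continue the solution as long as it stays bounded.
\end{proof}

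In the next proof and in Section \ref{sec.exp2}, we use the identity
\begin{align}\label{3.R}
  R(\widetilde n,\widetilde p)-R(n,p)=R_0(\widetilde n,\widetilde p)(\widetilde n\widetilde p-np)
  +\big(R_0(\widetilde n,\widetilde p)-R_0(n,p)\big)(np-1).
\end{align}

\begin{lemma}[Uniqueness]\label{lem.uni}
Let $u$ be a bounded weak solution and $\widetilde u$ any weak solution on $(0,T)$. Then $u=\widetilde u$.
\end{lemma}

\begin{proof}
In this proof, constants may depend on both solutions. The difference $v=\widetilde u-u$ is bounded in $L^2(\Omega)$, so $\na\widetilde V$ is bounded in $L^r(\Omega)$ by \eqref{2.V}. Since $u$ is bounded, (A3) implies that $|R_0(\widetilde n,\widetilde p)-R_0(n,p)|\le C|v|$, and \eqref{3.R} gives $|R_i(\widetilde u)-R_i(u)|\le C(|v|+|v|^2)$. We test the difference of the equations with $v_i$ and write $\widetilde u_i\na\widetilde V-u_i\na V=v_i\na\widetilde V+u_i\na(\widetilde V-V)$. Since $\alpha+1/r+1/2=1$ and $\|v\|_3^3\le\|v\|_2\|v\|_4^2$,
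\begin{align*}
  \frac12\frac{d}{dt}\sum_i\|v_i\|_2^2+\sum_i\|\na v_i\|_2^2
  \le C\big(\|v\|_{1/\alpha}+\|v\|_2\big)\|\na v\|_2+C\|v\|_2^2+C\|v\|_4^2.
\end{align*}
For every $q<\infty$ and $\eps>0$, the compact embedding $H^1(\Omega)\hookrightarrow L^q(\Omega)$ yields $\|v\|_q\le\eps\|\na v\|_2+C(\eps)\|v\|_2$. We absorb the gradient terms and conclude from Gronwall's lemma that $v=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Pointwise bounds}\label{sec.bd}

In this section, $u$ is a bounded weak solution on $(0,T)$ with $T<\infty$, and
\begin{align*}
  L(t)=\sum_i\int_\Omega u_i\log(e+u_i)dx\ge\sum_i\|u_i(t)\|_1.
\end{align*}

\subsection{Upper bounds}

\begin{lemma}[From $L\log L$ to $L^\infty$]\label{lem.up}
If $L\le L_*$ on $[0,T]$, then $n,p,D\le M(L_*)$ in $\Omega_T$, where $M(L_*)$ depends only on $L_*$ and the data.
\end{lemma}

\begin{proof}
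Let $M=\max_i\sup_{\Omega_T}u_i<\infty$. We may assume that $M\ge e$, and we let constants depend on $L_*$. By \eqref{2.V}, $\|\na V\|_r\le CM^\alpha$. Since $-R_i(u)\le\sup R_0$, the function $u_i-\bar u_i$ is a subsolution with the data
\begin{align*}
  F=z_iu_i\na V+\na\bar u_i,\quad g=\sup R_0-\pa_t\bar u_i,\quad\mbox{and}\quad \|F\|_r+\|g\|_{r/2}\le CM^{1+\alpha}.
\end{align*}
Set $\tau=M^{-1}(\log M)^{-1/2}\le1$. For $t\in[0,T]$ and $s=(t-\tau)_+$, Lemma \ref{lem.duh} gives
\begin{align*}
  u_i(t)\le S(t-s)u_i(s)+C+CM(\log M)^{-\alpha/2}.
\end{align*}
If $t\le\tau$, the first term on the right is at most $\|u_i(0)\|_\infty$. Otherwise, $t-s=\tau$, and we split $u_i(s)$ at the level $\sqrt M$. The $L^\infty$ contractivity and \eqref{2.smooth} yield
\begin{align*}
  S(\tau)u_i(s)\le\sqrt M+\frac{C}{\tau}\int_{\{u_i(s)>\sqrt M\}}u_i(s)dx
  \le\sqrt M+\frac{C}{\tau}\frac{2L_*}{\log M}\le\sqrt M+\frac{CM}{(\log M)^{1/2}}.
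\end{align*}
Taking the supremum over $x$, $t$, and $i$, we arrive at $M\le CM(\log M)^{-\alpha/2}$. Thus $\log M\le C^{2/\alpha}$.
\end{proof}

\subsection{Lower bounds}

\begin{lemma}[From upper to lower bounds]\label{lem.low}
If $n,p,D\le M$ in $\Omega_T$, then $n,p,D\ge m(M)$ in $\Omega_T$, where $m(M)>0$ depends only on $M$ and the data.
\end{lemma}

\begin{proof}
Fix $i$ and $\delta\in(0,1)$. Constants may depend on $M$ but not on $\delta$. Let
\begin{align*}
  \ell=-\log(u_i+\delta),\quad\bar\ell=-\log(\bar u_i+\delta),\quad w=\ell-\bar\ell,\quad b=\frac{z_iu_i}{u_i+\delta}\na V.
\end{align*}
Then $w\in L^2(0,T;X_i)$, and $\|b\|_r\le C$ by \eqref{2.V}. For $\zeta$ as in \eqref{2.sub}, the test function $-\zeta/(u_i+\delta)$ in \eqref{2.weak} gives
\begin{align*}
  \frac{d}{dt}\int_\Omega\ell\zeta dx+\int_\Omega\big(-\ell\pa_t\zeta+(\na\ell-b)\cdot\na\zeta\big)dx
  =\int_\Omega\bigg(b\cdot\na\ell-|\na\ell|^2+\frac{R_i(u)}{u_i+\delta}\bigg)\zeta dx.
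\end{align*}
We have $b\cdot\na\ell-|\na\ell|^2\le|b|^2/4$ and $R_i(u)\le(M\sup R_0)u_i$. Hence $w$ is a subsolution with the data
\begin{align*}
  F=\na\bar\ell-b,\quad g=\tfrac14|b|^2+M\sup R_0-\pa_t\bar\ell.
\end{align*}
As $|\na\bar\ell|\le|\na\log\bar u_i|$ and $|\pa_t\bar\ell|\le|\pa_t\log\bar u_i|$, we have $\|F\|_r+\|g\|_{r/2}\le C$. By Lemma \ref{lem.duh},
\begin{align}\label{4.w}
  w(t)\le S(t-s)w(s)+C\quad\mbox{for }0\le t-s\le\tau_0.
\end{align}

Let $K=\sup_{\Omega_T}w_+$, which is finite because $\delta>0$, and let $\theta=m_I/(2M)\le1/2$. We claim that
\begin{align}\label{4.claim}
  S(\tau_0)w(s)\le(1-\theta/2)K+C\quad\mbox{for }s\in[0,T].
\end{align}
For $i=1,2$, we have $P=0$, and \eqref{2.mix} gives $S(\tau_0)w(s)\le S(\tau_0)w(s)_+\le K/2$. For $i=3$, consider $Z=\{D(s)\ge m_I/2\}$. By mass conservation, $m_I|\Omega|\le M|Z|+m_I|\Omega|/2$, so $|Z|\ge\theta|\Omega|$. The function $f=K-w(s)$ is nonnegative, and $f\ge K-C$ on $Z$. Therefore $Pf\ge\theta(K-C)$. By \eqref{2.mix}, $S(\tau_0)f\ge Pf/2$, and \eqref{4.claim} follows from $S(\tau_0)w(s)=K-S(\tau_0)f$.

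For $t\le\tau_0$, we use \eqref{4.w} with $s=0$ and $w(0)\le C$ to find that $w(t)\le C$. For $t>\tau_0$, we use \eqref{4.w} with $s=t-\tau_0$ and \eqref{4.claim}. Altogether, $K\le(1-\theta/2)K+C$, so $K\le C$. This means that $u_i+\delta\ge e^{-C}\bar u_i$, and we let $\delta\to0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Global existence and time-uniform bounds}\label{sec.glob}

Let $u$ be a bounded weak solution on $(0,T)$. By Lemma \ref{lem.low}, it is bounded away from zero, so we may test with its logarithm. A \emph{reference state} is a pair $(\widehat u,\widehat V)$ of the form
\begin{align*}
  \widehat u_i=\bar u_ie^{\sigma_i},\quad\widehat V=\bar V+\psi,
\end{align*}
where $\sigma_i\in X_i\cap L^\infty(\Omega)$ and $\psi\in H^1_D(\Omega)$ do not depend on time. We set
\begin{align*}
  \mu_i=\log u_i+z_iV,\quad\widehat\mu_i=\log\widehat u_i+z_i\widehat V,\quad\phi_i=\mu_i-\widehat\mu_i\in L^2(0,T;X_i).
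\end{align*}
With $h(a|b)=a\log(a/b)-a+b\ge0$, the relative free energy and its dissipation are
\begin{align}\label{5.H}
  \widehat H=\sum_i\int_\Omega h(u_i|\widehat u_i)dx+\frac{\lambda^2}{2}\|\na(V-\widehat V)\|_2^2,\quad
  \widehat\Dis=\sum_i\int_\Omega u_i|\na\phi_i|^2dx.
\end{align}
For $0<b\le K$, we have $h(a|b)\ge a(\log a-\log K-1)$ and hence $a\log(e+a)\le C(K)(1+h(a|b))$. Thus
\begin{align}\label{5.L}
  L(t)\le C(1+\widehat H(t)),
\end{align}
where $C$ depends only on $|\Omega|$ and an upper bound for $\widehat u$.

\begin{lemma}[Relative free energy identity]\label{lem.id}
The function $\widehat H$ is absolutely continuous on $[0,T]$, and
\begin{align}\label{5.id}
  \frac{d\widehat H}{dt}+\widehat\Dis=-\sum_i\int_\Omega\big(u_i\na\widehat\mu_i\cdot\na\phi_i+R_i(u)\phi_i+(u_i-\widehat u_i)\pa_t\log\bar u_i\big)dx.
\end{align}
If $\widehat\mu=(\bar\mu_n,\bar\mu_p,c)$ for a constant $c$, then
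\begin{align}\label{5.fei}
  \frac{d\widehat H}{dt}+\frac12\widehat\Dis\le C\Lambda(t)(1+\widehat H),
\end{align}
where $C$ depends only on the data and an upper bound for $\widehat u$.
\end{lemma}

\begin{proof}
The chain rule and \eqref{2.psi}, together with $V-\widehat V=\Psi[u]-\psi$, give
\begin{align*}
  \frac{d}{dt}\int_\Omega h(u_i|\widehat u_i)dx
  &=\Big\langle\pa_tu_i,\log\frac{u_i}{\widehat u_i}\Big\rangle-\int_\Omega(u_i-\widehat u_i)\pa_t\log\bar u_idx,\\
  \frac{\lambda^2}{2}\frac{d}{dt}\|\na(V-\widehat V)\|_2^2&=\sum_iz_i\langle\pa_tu_i,V-\widehat V\rangle.
\end{align*}
The duality brackets add up to $\sum_i\langle\pa_tu_i,\phi_i\rangle$. Since $\na u_i+z_iu_i\na V=u_i\na\phi_i+u_i\na\widehat\mu_i$, equation \eqref{2.weak} yields \eqref{5.id}.

Let $\widehat\mu=(\bar\mu_n,\bar\mu_p,c)$. By Young's inequality, the first term on the right of \eqref{5.id} is at most $\widehat\Dis/2+C\Lambda^2L$. The third term is at most $C\Lambda(1+L)$. With $a=np$ and $b=\bar n\bar p$, the integrand of the second term is
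\begin{align*}
  -R(n,p)(\phi_1+\phi_2)=R_0(n,p)(1-a)\log(a/b).
\end{align*}
The product $(1-a)\log(a/b)$ is positive only if $a$ lies between $1$ and $b$, and then it is at most $|1-b||\log b|\le B(b)$. Hence the second term is at most $C\Lambda$. As $\Lambda$ is bounded, \eqref{5.fei} follows from \eqref{5.L}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm.ex} and \ref{thm.bd}]
Let $u$ be the solution from Lemma \ref{lem.loc}, and take the reference state $(\bar u,\bar V)$. By \eqref{5.L}, \eqref{5.fei}, and Gronwall's lemma,
\begin{align}\label{5.gron}
  L(t)\le C(1+\widehat H(t))\le C\exp\bigg(C\int_0^t\Lambda ds\bigg)\quad\mbox{for }t<T_*.
\end{align}
If $T_*$ were finite, Lemma \ref{lem.up} would bound $u$ in $\Omega\times(0,T_*)$, contradicting Lemma \ref{lem.loc}. Thus $T_*=\infty$, and Lemmas \ref{lem.uni} and \ref{lem.low} complete the proof of Theorem \ref{thm.ex}. If $\Lambda\in L^1(0,\infty)$, the bound \eqref{5.gron} is uniform in time, and Theorem \ref{thm.bd} follows from Lemmas \ref{lem.up} and \ref{lem.low} and estimate \eqref{2.V}.
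\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Convergence to thermal equilibrium}\label{sec.exp1}

\subsection{Energy and dissipation}

Let $u,u^*\in L^2(\Omega)^3$ have positive components with logarithms in $L^2(\Omega)$. Set $W=\Psi[u]-\Psi[u^*]$ and $\chi_i=\log(u_i/u_i^*)+z_iW$. Testing \eqref{2.psi} with $W$ shows that
\begin{align}\label{6.mono}
  \sum_i\int_\Omega(u_i-u_i^*)\chi_idx=\sum_i\int_\Omega(u_i-u_i^*)\log\frac{u_i}{u_i^*}dx+\lambda^2\|\na W\|_2^2.
\end{align}

\begin{lemma}[Energy--dissipation inequality]\label{lem.edi}
Let $u$ be the weak solution, let $u^*\in L^\infty(\Omega)^3$ satisfy $\int_\Omega u_3^*dx=\int_\Omega D_Idx$, and let $(\widehat u,\widehat V)$ be a reference state with $\widehat V=\bar V+\Psi[u^*]$. At almost every time at which $0<m\le u_i,\widehat u_i,u_i^*\le M$ for all $i$,
\begin{align}\label{6.edi}
  c\|u-\widehat u\|_2^2+c\|V-\widehat V\|_{H^1(\Omega)}^2\le\widehat H\le C\widehat\Dis+C\|\widehat u-u^*\|_2^2,
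\end{align}
where $c,C>0$ depend only on $m$, $M$, and the data.
\end{lemma}

\begin{proof}
For $a,b\in[m,M]$, both $h(a|b)$ and $(a-b)\log(a/b)$ are comparable to $(a-b)^2$. With Poincar\'e's inequality, this gives the first estimate. Next, $W=V-\widehat V$ and $\chi_i=\phi_i+\log(\widehat u_i/u_i^*)$. We apply Poincar\'e's inequality to $\phi_1,\phi_2\in H^1_D(\Omega)$ and to $\phi_3$ minus its mean, which may be subtracted because $\int_\Omega(u_3-u_3^*)dx=0$. Then \eqref{6.mono} yields
\begin{align*}
  c\|u-u^*\|_2^2\le\sum_i\int_\Omega(u_i-u_i^*)\chi_idx\le C\|u-u^*\|_2\big(\widehat\Dis^{1/2}+\|\widehat u-u^*\|_2\big).
\end{align*}
The second estimate follows, since $\widehat H\le C\|u-\widehat u\|_2^2+C\|u-u^*\|_2^2$ by \eqref{2.V}.
\end{proof}

\subsection{The equilibrium}

For the rest of this section, we assume \eqref{1.decay}, and constants may depend on those in \eqref{1.decay}. In particular, Theorem \ref{thm.bd} applies. Integrating the time derivatives over $(t,\infty)$, we see that the boundary data have limits with
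\begin{align}\label{6.data}
  \|\bar\mu_n-\log c_n\|_\infty+\|\bar\mu_p-\log c_p\|_\infty+\|\bar V-\bar V_\eq\|_\infty+\|\bar V-\bar V_\eq\|_{H^1(\Omega)}\le Ce^{-\kappa_0t}.
\end{align}
Since $\Lambda(t)\to0$, the limits $c_n,c_p$ are constant in $\Omega$ and $B(c_nc_p)=0$, that is, $c_nc_p=1$. Moreover, $\int_\Omega\na\bar V_\eq\cdot\na\zeta dx=0$ for $\zeta\in H^1_D(\Omega)$. With $u_\eq=(n_\eq,p_\eq,D_\eq)$, the Poisson problem in \eqref{1.eq} therefore reads $V_\eq=\bar V_\eq+\Psi[u_\eq]$. Here $u_\eq\in L^2(\Omega)^3$, because $e^{|v|}\in L^2(\Omega)$ for every $v\in H^1(\Omega)$ in two dimensions \cite{Tru67}.

\begin{proposition}\label{prop.eq}
Problem \eqref{1.eq} has exactly one solution, and $V_\eq\in L^\infty(\Omega)$.
\end{proposition}

\begin{proof}
For the reference state $(\bar u,\bar V)$, estimates \eqref{5.fei} and \eqref{5.gron} give $\int_0^\infty\widehat\Dis dt<\infty$. Choose $t_k\to\infty$ with $\widehat\Dis(t_k)\to0$. By Theorem \ref{thm.bd}, $\na(\mu_i-\bar\mu_i)(t_k)\to0$ in $L^2(\Omega)$, the functions $\mu_i$ are uniformly bounded, and $V(t_k)$ is bounded in $W^{1,r}(\Omega)$. We use the Poincar\'e inequalities, \eqref{6.data}, and the compact embedding $W^{1,r}(\Omega)\hookrightarrow C^0(\overline\Omega)$. Along a subsequence,
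\begin{align*}
  \mu(t_k)\to(\log c_n,\log c_p,\log c_D)\ \mbox{ in }L^2(\Omega)^3,\quad V(t_k)\to V_\eq\ \mbox{ uniformly},
\end{align*}
for some constant $c_D>0$ and some bounded function $V_\eq$. Hence $u_i(t_k)=e^{\mu_i-z_iV}(t_k)$ converges in $L^2(\Omega)$ to the densities in \eqref{1.eq}. Passing to the limit in $V=\bar V+\Psi[u]$ and in the vacancy mass proves existence.

For two solutions $u$ and $u^*$ of \eqref{1.eq}, we have $\chi_1=\chi_2=0$, the function $\chi_3$ is constant, and the vacancy masses agree. The left-hand side of \eqref{6.mono} then vanishes, so $u=u^*$ and $W=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.exp1}}

We take the reference state
\begin{align*}
  \widehat V=\bar V+\Psi[u_\eq],\quad\widehat u_i=e^{\widehat\mu_i-z_i\widehat V},\quad\widehat\mu=(\bar\mu_n,\bar\mu_p,\log c_D).
\end{align*}
It is admissible since $\Psi[u_\eq]\in H^1_D(\Omega)\cap L^\infty(\Omega)$. As $\widehat V-V_\eq=\bar V-\bar V_\eq$, estimate \eqref{6.data} gives
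\begin{align}\label{6.close}
  \|\widehat u-u_\eq\|_\infty+\|\widehat V-V_\eq\|_{H^1(\Omega)}\le Ce^{-\kappa_0t}.
\end{align}
By Theorem \ref{thm.bd}, $\widehat H$ is bounded, and Lemma \ref{lem.edi} applies at almost all times with $u^*=u_\eq$. Combining it with \eqref{5.fei} and \eqref{6.close}, we find $\kappa_1\in(0,\kappa_0/2)$ such that
\begin{align*}
  \frac{d\widehat H}{dt}\le-\frac12\widehat\Dis+Ce^{-\kappa_0t}\le-2\kappa_1\widehat H+Ce^{-\kappa_0t}.
\end{align*}
Thus $\widehat H(t)\le Ce^{-2\kappa_1t}$. The theorem follows from the first inequality in \eqref{6.edi} and from \eqref{6.close}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Convergence to steady states with nonzero fluxes}\label{sec.exp2}

Let the boundary data be independent of time. The steady state $(u^*,V^*)$ is a reference state, with $\sigma_i=\log(u_i^*/\bar u_i)$ and $\psi=\Psi[u^*]$. We write $\mu_i^*$, $H^*$, $\Dis^*$ for the corresponding quantities. The stationary equations are
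\begin{align}\label{7.stat}
  \int_\Omega\big(u_i^*\na\mu_i^*\cdot\na\zeta+R_i(u^*)\zeta\big)dx=0\quad\mbox{for }\zeta\in X_i.
\end{align}
The choice $i=3$, $\zeta=\mu_3^*$ shows that $\na\mu_3^*=0$.

\begin{lemma}\label{lem.small}
Let $0<m\le u_i,u_i^*\le M$ in $\Omega_T$ for all $i$. There is $C_1\ge1$, depending only on $m$, $M$, and the data, such that
\begin{align*}
  H^*\le C_1\Dis^*,\quad\frac{dH^*}{dt}+\Dis^*\le C_1\eta\Dis^*\quad\mbox{a.e. in }(0,T).
\end{align*}
\end{lemma}

\begin{proof}
The first estimate is Lemma \ref{lem.edi} with $\widehat u=u^*$. Adding \eqref{7.stat} with $\zeta=\phi_i$, $i=1,2$, to \eqref{5.id}, we obtain
\begin{align}\label{7.id}
  \frac{dH^*}{dt}+\Dis^*=-\sum_{i=1}^2\int_\Omega(u_i-u_i^*)\na\mu_i^*\cdot\na\phi_idx
  -\int_\Omega\big(R(n,p)-R(n^*,p^*)\big)(\phi_1+\phi_2)dx.
\end{align}
We have $|u_i-u_i^*|\le M|\log(u_i/u_i^*)|\le M(|\phi_i|+|V-V^*|)$. For $i=1,2$, the embedding $H^1_D(\Omega)\hookrightarrow L^{1/\alpha}(\Omega)$ and the first estimate therefore give
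\begin{align*}
  \|u_i-u_i^*\|_{1/\alpha}\le C\big(\|\na\phi_i\|_2+\|\na(V-V^*)\|_2\big)\le C(\Dis^*)^{1/2}.
\end{align*}
By H\"older's inequality with $\alpha+1/r+1/2=1$, the sum in \eqref{7.id} is at most $C\eta\Dis^*$ in absolute value. In the last integral, we use \eqref{3.R}. The term $R_0(n,p)(np-n^*p^*)$ has the sign of $\phi_1+\phi_2=\log(np/(n^*p^*))$, so its contribution is nonpositive. The other term contributes at most
\begin{align*}
  C\|n^*p^*-1\|_\infty\big(\|n-n^*\|_2+\|p-p^*\|_2\big)\|\phi_1+\phi_2\|_2\le C\eta\Dis^*.
\end{align*}
This proves the second estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.exp2}]
Let $T\in(0,\infty]$ be the supremum of all $t$ such that $H^*\le H^*(0)+1$ on $[0,t]$. By \eqref{5.L}, we have $L\le C(M^*)(H^*(0)+2)$ on $[0,T)$. Lemmas \ref{lem.up} and \ref{lem.low} give $m\le u_i\le M$ in $\Omega_T$, and we may assume that $m\le m^*$ and $M\ge M^*$. The constants $m$ and $M$ depend only on $H^*(0)$, $m^*$, $M^*$, and the data, and so does $C_1$ from Lemma \ref{lem.small}. Set $\eta_0=1/(2C_1)$ and $\kappa_1=1/(4C_1)$. If $\eta\le\eta_0$, then
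\begin{align*}
  \frac{dH^*}{dt}\le-\frac12\Dis^*\le-2\kappa_1H^*\quad\mbox{a.e. in }(0,T).
\end{align*}
Thus $H^*(t)\le H^*(0)e^{-2\kappa_1t}$ on $[0,T)$. Since $H^*$ is continuous, this forces $T=\infty$. The first inequality in \eqref{6.edi} finishes the proof.
\end{proof}

\begin{remark}[The role of the dimension]\rm
Lemma \ref{lem.up} rests on the match between the time scale $1/M$ of the drift and the smoothing rate $1/t$ in \eqref{2.smooth}. In three dimensions, the rate is $t^{-3/2}$, and an $L\log L$ bound does not close the estimate. The three-dimensional question raised in \cite{JuNg26} is not addressed by our method.
\end{remark}

\end{document}
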